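# Eigenvalue multiplicities and total curvature for vector bundles over a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on a Hermitian bundle of rank $r$ over a closed surface of genus $g$, the $k$-th eigenvalue of the connection Laplacian has multiplicity at most $C_r(k+g+\int|B|)$, where $B$ is the curvature. The bound does not depend on the metric. When $B\ge0$ we obtain an explicit bound for the ground state, which is optimal on the sphere: no such field is more degenerate than a constant one with the same flux. We also show that in rank two, a scalar potential can destroy every bound of this kind.

## 1 Introduction

The ground state of a quantum particle on a surface is simple as long as no gauge field is present. A constant magnetic field changes this completely, since the lowest Landau level contains about one state per flux quantum. It is natural to ask whether the flux always limits the degeneracy, whatever the shape of the surface and the distribution of the field. The same question arises for a particle with internal degrees of freedom, whose wave function is a section of a vector bundle.

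Without a field, Cheng [Ch] bounded the multiplicity of the $k$-th eigenvalue in terms of $k$ and the genus. His bound was improved by Besson [Be], Nadirashvili [Na] and Sévennec [Sé], always by studying nodal lines. For magnetic operators, Colin de Verdière and Torki [CT] and Besson, Colbois and Courtois [BCC] showed that the topology of the surface does not control even the ground state. Erdős [E1] then bounded the ground state multiplicity of the magnetic Laplacian linearly in $\int|B|$. His constants depend on the metric, and he asked in [E2] whether they can be made to depend on the genus alone.

In this paper we answer this question for bundles of every rank and for every eigenvalue. In rank at least two a typical section has no zeros at all, so neither nodal lines nor vortices are available. We know of no earlier bound in higher rank that is uniform in the metric, even for general flat bundles.

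### 1.1 Assumptions

Throughout, $M$ is a closed connected oriented Riemannian surface of genus $g$, and $E$ is a Hermitian bundle of rank $r$ with a smooth unitary connection $\nabla$. We write its curvature as $-iB\,d\mathrm{vol}$. Thus $B$ is a Hermitian endomorphism, and $\deg E=\frac1{2\pi}\int\operatorname{tr}B$. We consider
$$H=\nabla^*\nabla+V,$$
where $V$ is a smooth Hermitian endomorphism. Its eigenvalues are $\lambda_1\le\lambda_2\le\cdots$, and multiplicities are complex dimensions. We use the operator norm for $B$ and for the positive part $(V-\lambda)_+$, and we write $\Delta=\operatorname{div}\operatorname{grad}$. By unique continuation [Ar], an eigensection that vanishes on an open set is zero.

### 1.2 Main results

**Theorem 1.1.** *There is a constant $C_r$, depending only on the rank, such that for every $k\geq 1$,*
$$\operatorname{mult}\lambda_k\le C_r\Big(k+g+\int_M|B|+\int_M|(V-\lambda_k)_+|\Big).\tag{1}$$
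*In particular, if $V=0$ then $\operatorname{mult}\lambda_k\le C_r(k+g+\int_M|B|)$ for every metric.*

Landau levels show that the growth in $\int|B|$ cannot be improved. Our proof uses compactness and gives no value for $C_r$. Under a sign condition, a different argument gives explicit constants. Set $c_g=2g+1$ if $g$ is even and $c_g=2g+2$ if $g$ is odd.

**Theorem 1.2.** *Let $\lambda\in\mathbb R$. Assume that $B+\lambda-V$ is nonnegative on $M$ and positive definite at some point. Then*
$$\#\{j:\lambda_j\le\lambda\}\le3\,\#\{j:\lambda_j<\lambda\}+\deg E+c_g\,r.\tag{2}$$
*In particular, if $V=0$ and $B\ge0$, then for every metric*
$$\operatorname{mult}\lambda_1\le\frac1{2\pi}\int_M\operatorname{tr}B+c_g\,r.\tag{3}$$

For a line bundle of degree $n$ on the sphere, (3) reads $\operatorname{mult}\lambda_1\le n+1$. This is the number of holomorphic sections, and equality holds when $B$ is constant. Equality also holds on the square torus for the flat line bundle with holonomy $-1$ in both directions, whose ground state has multiplicity $4$. Direct sums give equality in every rank.

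The bounds of [Be, Na, Sé] hold for all potentials. One might therefore hope to remove the last term of (1), at least when $V$ is scalar. This is impossible.

**Theorem 1.3.** *Fix $M$, its metric and an integer $m\ge1$. Every $C^\infty$ neighborhood of the trivial connection on $M\times\mathbb C^2$ contains a unitary connection for which $\operatorname{mult}\lambda_1>m$ for some scalar potential $V\in C^\infty(M;\mathbb R)$.*

### 1.3 Main ideas of the proof

Let $Hu=\lambda u$, and let
$$q(w)=\int_M|\nabla w|^2+\langle(V-\lambda)w,w\rangle .$$
For real $\phi$, the potential drops out of $q(\phi u)=\int|d\phi|^2|u|^2$. This identity also underlies the inequalities of Payne, Pólya and Weinberger [PPW]. In a region where $q\geq 0$, we apply the Cauchy–Schwarz inequality to $q(\phi u,w)$ and discard the negative part of the potential in $q(w)$. The result is a conformally invariant inequality for $u$.

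To see its strength, suppose that the region is the whole plane, the bundle is flat, $V\le\lambda$ and $u\in L^2$. The choice $\phi=x_1,x_2$ formally gives
$$2\Big|\int\langle u,\operatorname{div}w\rangle\Big|\le\sqrt2\,\|u\|_2\|\nabla w\|_2 .$$
Taking $w=\nabla\Delta^{-1}u$, we find $2\|u\|_2^2\le\sqrt2\|u\|_2^2$, so $u=0$.

Localized versions of this computation prevent $u$ from concentrating or oscillating, and control its growth along long cylinders. They remain valid when the curvature is small in $L^1$, thanks to the frames of Section 2. We then cut $M$ into a controlled number of discs and cylinders, and count dimensions as in the work of Colding and Minicozzi [CM] and Kleiner [Kl].

For Theorem 1.2 we take $\phi$ to be a branched cover of the sphere, as Yang and Yau [YY] do, and obtain $w$ from a Cauchy–Riemann equation. For Theorem 1.3 we use deep wells to amplify a tiny curvature, until it confines the particle to a line subbundle of large degree.

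We do not know whether $\operatorname{mult}\lambda_1\le1+\frac1{2\pi}\int|B|$ for line bundles on the sphere when $B$ changes sign.

## 2 Construction of auxiliary frames

In a conformal coordinate, with $B$ taken relative to the flat area, every section satisfies
$$|\nabla w|^2=|(\nabla_1\pm i\nabla_2)w|^2\pm\langle Bw,w\rangle\pm\operatorname{curl}\operatorname{Im}\langle\nabla w,w\rangle.\tag{4}$$
We call $w$ holomorphic if $(\nabla_1+i\nabla_2)w=0$.

Curvature that is small in $L^1$ need not admit a unitary frame of small energy. We therefore allow the frame to shrink. In rank one, test sections with energy controlled by $\int|B|$ were constructed in [E1].

**Lemma 2.1.** *Let $D$ be a closed coordinate disc with $\int_D|B|\le\varepsilon$. There is a $C^1$ bundle map $S:D\times\mathbb C^r\to E$, unitary on $\partial D$ and of operator norm at most $1$, such that*
$$\int_D|\nabla S|^2\le4r\varepsilon .$$
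*Consequently the Hilbert–Schmidt norm $|1-SS^*|$ belongs to $H_0^1(D)$ and has Dirichlet integral at most $C_r\varepsilon$.*

*Proof.* There is a holomorphic frame $h$, smooth on $D$ and orthonormal on $\partial D$. Indeed, by [Do, Theorem 1] a holomorphic bundle over $D$ has a flat Hermitian metric with prescribed boundary values, and we take a parallel orthonormal frame for that metric.

Let $-\Delta\Psi=|B|$, with $\Psi=0$ on $\partial D$. A nowhere vanishing holomorphic section $s$ satisfies $\Delta\log|s|\ge-|B|$. The maximum principle therefore gives $\|h\|\le e^\Psi$. Put $S=e^{-2\Psi}h$. Then $\|S\|\le e^{-\Psi}\le 1$, and
$$\int_D|(\nabla_1+i\nabla_2)S|^2\le4r\int_D|\nabla\Psi|^2e^{-2\Psi}=2r\int_D|B|(1-e^{-2\Psi})\le2r\varepsilon .$$

We now integrate (4) for each column of $S$. The curvature term contributes at most $r\varepsilon$. Since $S$ is invertible on $D$ and unitary on $\partial D$, the curl term contributes
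$$\oint_{\partial D}\operatorname{Im}\operatorname{tr}(S^{-1}\nabla S)=-\int_D\operatorname{tr}B\le r\varepsilon .$$
The last assertion follows from Kato's inequality. ∎

## 3 Splitting the quadratic form

Fix $\lambda=\lambda_k$, and define the measure
$$\mu=\big(|B|+|(V-\lambda)_+|\big)\,d\mathrm{vol}.$$
We call an open set $\Omega\subset M$ **$\varepsilon$-small** if $\mu(\Omega)\le\varepsilon$ and $q\ge0$ on sections compactly supported in $\Omega$. Open subsets of $\varepsilon$-small sets are $\varepsilon$-small. Since $q$ has at most $k-1$ negative directions,
$$\text{at most }\ k-1+\mu(M)/\varepsilon\ \text{ disjoint open sets can fail to be $\varepsilon$-small.}\tag{5}$$

For a function $\phi$, let
$$T_\phi w=2\nabla_{\operatorname{grad}\phi}w+(\Delta\phi)w .$$
This operator is skew-adjoint when $\phi$ is real. For finite families we write $|d\phi|^2=\sum|d\phi_j|^2$ and $|w|^2=\sum|w_j|^2$.

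**Lemma 3.1.** *Let $Hu=\lambda u$ and let $\Omega$ be $\varepsilon$-small. Let $E_0$ be a flat Hermitian bundle over $\Omega$, and let $S:E_0\to E$ be a $C^1$ bundle map with $\|S\|\le1$. For real $\phi_j\in C_c^\infty(\Omega)$ and bounded, compactly supported $H^1$ sections $w_j$ of $E_0$,*
$$\Big|\sum_j\int\langle S^*u,T_{\phi_j}w_j\rangle\Big|\le\Big(\int|d\phi|^2|u|^2\Big)^{1/2}\Big(\|\nabla w\|_2+\big(3\|\nabla S\|_2+\sqrt\varepsilon\big)\|w\|_\infty\Big).\tag{6}$$

*Proof.* We have $(H-\lambda)(\phi u)=-T_\phi u$. Hence, for every section $W$ of $E$,
$$q(\phi u,W)=\int\langle u,T_\phi W\rangle,\qquad q(\phi u)=\int|d\phi|^2|u|^2 .$$
Apply the Cauchy–Schwarz inequality for $q$ to the families $(\phi_ju)$ and $(Sw_j)$, using
$$\Big(\sum_jq(Sw_j)\Big)^{1/2}\le\|\nabla w\|_2+\big(\|\nabla S\|_2+\sqrt\varepsilon\big)\|w\|_\infty .$$
Since $T_\phi(Sw)-ST_\phi w=2(\nabla_{\operatorname{grad}\phi}S)w$, we obtain (6). ∎

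Every term of (6) is conformally invariant.

## 4 Properties of eigensections on small sets

In this section, open subsets of the plane or of the cylinder $\mathbb R\times S^1$ are identified with subsets of $M$ by conformal embeddings. Integrals refer to the flat metric, and $u$ is any solution of $Hu=\lambda u$. All constants are independent of $M$, $\nabla$, $V$ and $\lambda$, and these data may vary along sequences. We write $D(x,s)$ for a disc, and $D_s=D(0,s)$.

We first rule out concentration, by the hole-filling method.

**Lemma 4.1.** *There are $\alpha,\varepsilon_0,C>0$, depending only on $r$, with the following property. If $\Omega\subset\mathbb R^2$ is bounded and $\varepsilon_0$-small, and $d(x)=\operatorname{dist}(x,\partial\Omega)$, then*
$$\int_{D(x,s)}|u|^2\le C\Big(\frac s{d(x)}\Big)^\alpha\int_\Omega|u|^2\qquad\text{for }x\in\Omega,\ s\le d(x).$$

*Proof. Step 1: one scale.* Let $R$ be a large absolute constant, $0<\alpha<1$ and $\varepsilon\le1$. Suppose that a neighborhood of $\overline D_{4R}$ is $\varepsilon$-small, and that
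$$\int_{D(y,s)}|u|^2\le Ks^\alpha\qquad\text{for }y\in D_1,\ s\le2 .$$
We claim that, for an absolute constant $\vartheta<1$,
$$\int_{D_1}|u|^2\le\vartheta\int_{D_{4R}}|u|^2+C_{\alpha,r}\sqrt\varepsilon\,K.\tag{7}$$

Set $a^2=\int_{D_1}|u|^2$ and $b^2=\int_{D_{4R}\setminus D_1}|u|^2$. Take $S$ from Lemma 2.1 on $\overline D_{4R}$. Let $f=1_{D_1}S^*u$, and let $N$ be its logarithmic potential, so that $\Delta N=f$.

Summing over dyadic annuli, the growth hypothesis has two consequences. First, $\|\nabla N\|_\infty\le C_\alpha\sqrt K$. Second, the Green potential of $1_{D_1}|u|^2$ in $D_{4R}$ is at most $C_\alpha K$, so the $H^{-1}$ norm of $1_{D_1}|u|^2$ is at most $C_\alpha K$. Pairing it with $|1-SS^*|$ gives
$$0\le a^2-\|f\|_2^2\le C_{\alpha,r}\sqrt\varepsilon\,K.\tag{8}$$

Let $\chi\in C_c^\infty(D_{2R};[0,1])$ equal $1$ on $D_R$, with $|\nabla\chi|\le2/R$. We use (6) with
$$\phi_j=x_j\,\chi(x/2),\qquad w_j=\chi\,\partial_jN,\qquad j=1,2 .$$
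We have $\|\nabla^2N\|_2=\|f\|_2$, and $|\nabla N|\le C\|f\|_2/R$ outside $D_R$. We can therefore fix $R$ so that $\|\nabla w\|_2\le1.1\,a$. Moreover $\sum T_{\phi_j}w_j=2f+2\nabla\chi\cdot\nabla N$. Thus
$$2\|f\|_2^2-Cab\le(\sqrt2\,a+Cb)\big(1.1\,a+C_{\alpha,r}\sqrt{\varepsilon K}\big),$$
with $C$ absolute. Now use (8), the bound $a^2\le K$, and the inequality $1.1\sqrt2<2$. Young's inequality gives $a^2\le C_0b^2+C_{\alpha,r}\sqrt\varepsilon K$, with $C_0$ absolute. This is (7) with $\vartheta=C_0/(1+C_0)$.

*Step 2: all scales.* Fix $\alpha$ so that $\vartheta_1=\vartheta(4R)^\alpha<1$. Let
$$K_*=\sup_{x\in\Omega,\ s\le d(x)}\Big(\frac{d(x)}s\Big)^\alpha\int_{D(x,s)}|u|^2 .$$
This is finite because $u$ is bounded. If $s\ge d(x)/8R$, the quantity under the supremum is at most $(8R)^\alpha\int_\Omega|u|^2$. If $s<d(x)/8R$, then $d\ge d(x)/2$ on $D(x,s)$, and the rescaled form of (7) bounds the same quantity by $(\vartheta_1+C\sqrt{\varepsilon_0})K_*$. Choosing $\varepsilon_0$ small, we conclude that $K_*\le(8R)^\alpha\int_\Omega|u|^2$. ∎

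We next rule out oscillation.

**Lemma 4.2.** *Let $D$ be a disc with closure in $\Omega$. Consider a sequence of data for which $\Omega$ is $\varepsilon_n$-small, $\varepsilon_n\to0$, and $\int_\Omega|u_n|^2$ is bounded. Let $S_n$ be given by Lemma 2.1 on $\overline D$, and put $v_n=S_n^*u_n$. Then $|u_n|^2-|v_n|^2\to0$ in $L^1(D)$, and a subsequence of $v_n$ converges strongly in $L^2_{\rm loc}(D)$.*

*Proof.* The first assertion follows from Lemma 4.1, as in (8).

Pass to a subsequence with $v_n\rightharpoonup v$ in $L^2(D)$. Let $N_n$ be the logarithmic potential of $y_n=1_D(v_n-v)$. Then $\nabla N_n\to0$ and $\nabla^2N_n\rightharpoonup0$ in $L^2(D)$. By Lemma 4.1, $\nabla N_n$ is also uniformly bounded.

Fix a real $\chi\in C_c^\infty(D)$. Put $A=\int\chi^2|v|^2$, and let $Y$ be any limit point of $\int\chi^2|y_n|^2$. We work along a subsequence realizing $Y$. Integration by parts shows that $\int\chi^2|\nabla^2N_n|^2\to Y$ as well.

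For $\kappa>1$ and smooth $s:\overline D\to\mathbb C^r$, we use (6) with
$$(\phi_j)_{j=1}^4=\frac\chi\kappa\,(\cos\kappa x_1,\sin\kappa x_1,\cos\kappa x_2,\sin\kappa x_2),\qquad w_j=\phi_js+\nabla\phi_j\cdot\nabla N_n .$$
These functions satisfy
$$\sum\phi_j^2=2\kappa^{-2}\chi^2,\qquad\sum d\phi_j\otimes d\phi_j=\chi^2I+2\kappa^{-2}d\chi\otimes d\chi .$$
Up to errors that vanish when $n\to\infty$ and then $\kappa\to\infty$, we therefore have
$$\sum T_{\phi_j}w_j=2\chi^2(s+y_n)\ \text{ in }L^2,\qquad\|\nabla w\|_2^2=2\int\chi^2|s|^2+Y,\qquad\int|d\phi|^2|u_n|^2=2(A+Y).$$
The term of (6) containing $\|w\|_\infty$ tends to zero with $n$. Finally let $s\to v$ in $L^2$. We obtain
$$2(A+Y)\le\sqrt{2(A+Y)}\,\sqrt{2A+Y},$$
which forces $Y=0$. ∎

**Lemma 4.3.** *For every $\delta>0$ there are $\varepsilon(\delta)>0$ and $p(\delta)\in\mathbb N$ with the following property. If $D_3$ is $\varepsilon(\delta)$-small, then*
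$$\int_{D_1}|u|^2\le\delta\int_{D_3}|u|^2$$
*for all $u$ in a subspace of $\ker(H-\lambda)$ of codimension at most $p(\delta)$.*

*Proof.* Fix an orthonormal basis $(e_i)$ of $L^2(D_2;\mathbb C^r)$. Take $S$ on $\overline D_2$, and impose $\int\langle S^*u,e_i\rangle=0$ for $i\le p$. Suppose the conclusion fails for $p=n$ and $\varepsilon=1/n$, for every $n$, and normalize $\int_{D_3}|u_n|^2=1$. Then $v_n\rightharpoonup0$, so $\int_{D_1}|u_n|^2\to0$ by Lemma 4.2. This is a contradiction. ∎

A long cylinder cannot be covered by boundedly many discs. The next lemma, a relative of the three-annulus lemma of Simon [Si], shows that only its ends matter. Here $S^1=\mathbb R/2\pi\mathbb Z$.

**Lemma 4.4.** *There are $\varepsilon_1>0$ and $J\in\mathbb N$, depending only on $r$, with the following property. Let $(0,L)\times S^1$ be $\varepsilon_1$-small, where $L\in\mathbb N\cup\{\infty\}$ and $L>2J+2$. Let $b_j$ be the $L^2$ norm of $u$ on $(j-1,j)\times S^1$. Then*
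$$b_{J+1}\le e^{2J}\max\{b_j:\ j\le J\ \text{ or }\ j>L-J\}.$$

*Proof.* Suppose this fails along a sequence with $\varepsilon_n\to0$ and $J_n\to\infty$.

*Step 1: choice of a weight.* The holonomies around any two circles $\{t\}\times S^1$ differ, up to conjugation, by at most $\varepsilon_n$. Along a subsequence they therefore converge to one conjugacy class, uniformly in $t$. Let $\Lambda$ be the spectrum of $-i\nabla_\theta$ on a circle with this holonomy. It is a finite union of cosets of $\mathbb Z$. Set
$$\sigma=\tfrac1{20}\min\{|l|:l\in\Lambda,\ l\ne0\},\qquad a=1+\sigma\le1.05 .$$

Since $u_n$ is bounded, $e^{-aj}b_j$ attains its maximum at some $j_n$. The failure of the inequality forces $J_n<j_n\le L_n-J_n$. After a translation and a normalization, the cylinders exhaust $\mathbb R\times S^1$ and
$$b_0=1,\qquad b_j\le e^{aj}.\tag{9}$$

*Step 2: the flat limit.* Cover $\mathbb R\times S^1$ by a locally finite family of unit discs $D^\beta$, with frames $S_n^\beta$ from Lemma 2.1. We have $\nabla S_n^\beta\to0$ and $S_n^\beta S_n^{\beta*}\to1$ in $L^2$. Along a diagonal subsequence, $S_n^{\beta*}S_n^\gamma$ thus converges on each overlap to a constant unitary matrix $g_{\beta\gamma}$, and $S_n^\beta g_{\beta\gamma}-S_n^\gamma\to0$ in $H^1$. These matrices form a cocycle and define a flat Hermitian bundle $E_0$.

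Gluing the frames by a partition of unity gives maps $S_n:E_0\to E_n$ with $\|S_n\|\le1$. They satisfy $\nabla S_n\to0$ and $S_n-S_n^\beta\to0$ locally in $L^2$. Restricting to a suitable circle shows that the holonomy of $E_0$ lies in the class found in Step 1.

By Lemma 4.2, a subsequence of $S_n^*u_n$ converges in $L^2_{\rm loc}$ to a section $u$ of $E_0$ that satisfies (9). Let $\|\cdot\|_*$ be the norm dual to $(\|\nabla w\|_2^2+\sigma^2\|w\|_2^2)^{1/2}$. Passing to the limit in (6) with smooth $w_j$, we obtain, for real $\phi_j\in C_c^\infty$,
$$\sum_j\|T_{\phi_j}u\|_*^2\le\int|d\phi|^2|u|^2.\tag{10}$$

*Step 3: the limit vanishes.* Let $\chi(t)=\chi_0(t/\ell)$, where $\chi_0\in C_c^\infty(\mathbb R)$ is real and equals $1$ near $0$. Put
$$\psi_\pm=e^{-at\pm i\theta},\qquad\phi_1\pm i\phi_2=\chi\psi_\pm,\qquad y=\chi e^{-at}u .$$
Then
$$T_{\chi\psi_\pm}u=e^{\pm i\theta}\big(-2a\nabla_t\pm2i\nabla_\theta-a^2-1\big)y+\psi_\pm(2\chi'\nabla_tu+\chi''u).$$
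By (9) and one integration by parts, the last term is $O(\ell^{-1/2})$ in the norm $\|\cdot\|_*$.

For the first term, expand $y$ in Fourier modes $(\tau,l)\in\mathbb R\times\Lambda$, and write $\xi=l\pm1\in\Lambda$. In the squared norm $\|\cdot\|_*^2$, each mode carries the factor
$$\frac{4a^2\tau^2+\big(2\xi\pm(a^2-1)\big)^2}{\tau^2+\xi^2+\sigma^2}.$$
This factor is at least $3$, because $2\sigma\le a^2-1\le3\sigma$ and either $\xi=0$ or $|\xi|\ge20\sigma$.

The left side of (10) equals $\frac12\sum_\pm\|T_{\chi\psi_\pm}u\|_*^2$. Hence
$$\sqrt3\,\|y\|_2\le\sqrt{a^2+1}\,\|y\|_2+O(\ell^{-1/2}).$$
Since $a^2+1<3$, letting $\ell\to\infty$ gives $u=0$. This contradicts $b_0=1$. ∎

## 5 Proofs of Theorems 1.1, 1.2 and 1.3

*Proof of Theorem 1.1.* Let $\varepsilon\le\varepsilon_1$, to be fixed in Step 3, and set $n=k+g+\mu(M)/\varepsilon$. In this proof, "small" means $\varepsilon$-small, and the constants $c,C$ are absolute.

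*Step 1: punctures.* Remove three points from $M$, and give the resulting surface $M_0$ its complete conformal hyperbolic metric. Select open balls of $M_0$ one after another, each of them not small and disjoint from the earlier ones. At each stage, choose the radius to be at most twice the infimum of the available radii. This infimum is positive, because sets of sufficiently small diameter in $M$ are small. By (5), the process stops after at most $n$ steps.

Let $Z$ be the set of centers. A ball of center $x$ and radius $\rho$ that is not small meets a selected ball. The first selected ball that it meets has radius at most $2\rho$. Hence $\operatorname{dist}(x,Z)<3\rho$.

Let $\Sigma=M_0\setminus Z$. We claim that
$$f(D_{1/20})\text{ is small for every conformal embedding }f:D_1\to\Sigma.\tag{11}$$
Lift $f$ to a univalent map $\tilde f$ into the universal cover $D_1$ of $M_0$, with $\tilde f(0)=0$. Put $\rho_0=\operatorname{dist}(f(0),Z)$. The map $\tilde f$ omits a point of modulus $t=\tanh(\rho_0/2)$. Koebe's theorems give
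$$|\tilde f(z)|\le\frac{4t|z|}{(1-|z|)^2}<\frac t4\qquad\text{for }|z|\le\frac1{20}.$$
So $f(D_{1/20})$ lies in the ball of radius $\rho_0/4$ about $f(0)$, which is small. If $Z$ is empty, every ball is small and (11) is immediate.

*Step 2: cylinders.* The complete hyperbolic metric of $\Sigma$ has area at most $Cn$. By the collar lemma [Bu, Chapter 4], $\Sigma$ contains at most $Cn$ disjoint collars and cusps, outside which the injectivity radius is at least $c$. After trimming, each is conformal to $(0,L)\times S^1$ with $L\in\mathbb N\cup\{\infty\}$.

We give $\Sigma$ a conformal metric that is the flat product on these cylinders and is uniformly comparable to the hyperbolic metric elsewhere. Every $x\in\Sigma$ is then the center of a conformal embedding $f_x:D_1\to\Sigma$ with $c\le|df_x|\le1$. From now on, integrals refer to this metric.

Divide each cylinder into unit segments. Starting at one end, take a maximal run of consecutive segments, possibly empty, that forms a small open cylinder. Skip the next segment, and repeat. A run together with the skipped segment is not small. By (5), there are at most $Cn$ runs in all.

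From every run $(0,L)\times S^1$ with $L>2J+2$, remove $(J,L-J)\times S^1$, and call the remaining part of the surface $\Sigma'$. Define $\Sigma''\supset\Sigma'$ by removing $(J+1,L-J-1)\times S^1$ instead. Then $\Sigma''$ has area at most $CJn$ and contains the $1$-neighborhood of $\Sigma'$. Applying Lemma 4.4 from each finite end of each long run, we get
$$\int_{\Sigma''}|u|^2\le(1+2e^{4J})\int_{\Sigma'}|u|^2\qquad\text{for all }u\in\ker(H-\lambda).\tag{12}$$

*Step 3: counting.* Using a maximal separated set, cover $\Sigma'$ by at most $CJn$ discs $f_x(D_{1/60})$ with $x\in\Sigma'$, in such a way that the discs $f_x(D_{1/20})\subset\Sigma''$ have overlap at most $C$. Suppose $\varepsilon\le\varepsilon(\delta)$. By (11) and Lemma 4.3,
$$\int_{\Sigma'}|u|^2\le C\delta\int_{\Sigma''}|u|^2\tag{13}$$
on a subspace of $\ker(H-\lambda)$ of codimension at most $CJn\,p(\delta)$.

Fix $\delta$ so that $C\delta(1+2e^{4J})<1$, and then set $\varepsilon=\min(\varepsilon_1,\varepsilon(\delta))$. Both numbers depend only on $r$. By (12) and (13), every $u$ in the subspace vanishes on $\Sigma'$, and hence everywhere. Thus $\dim\ker(H-\lambda)\le CJn\,p(\delta)$, which is (1). ∎

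*Proof of Theorem 1.2.* Put $P=B+\lambda-V$. The integrated form of (4) with the lower sign is
$$q(w)=2\int_M|\nabla^{1,0}w|^2-\int_M\langle Pw,w\rangle .$$
We extend $q$ componentwise to $E\otimes\mathbb C^3$. There it has exactly $3\,\#\{j:\lambda_j<\lambda\}$ negative directions.

Every compact Riemann surface admits a nonconstant holomorphic map $\phi:M\to S^2\subset\mathbb R^3$ of degree $d\le\lfloor(g+3)/2\rfloor$ [GH, Chapter 2]. Let $\mathcal T=\phi^*T^{1,0}S^2\subset M\times\mathbb C^3$. This line bundle has degree $2d$ and is orthogonal to $\phi$. Away from the branch points it is spanned by $\partial_z\phi$.

Differentiating $\phi\cdot\partial_z\phi=0$ and $\partial_z\phi\cdot\partial_z\phi=0$ shows that $\partial_z^2\phi$ is a multiple of $\partial_z\phi$. Hence $\nabla^{1,0}$ maps sections of $E\otimes\mathcal T$ to $(1,0)$-forms with values in $E\otimes\mathcal T$. By the Riemann–Roch theorem for the conjugate bundle, this operator has index
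$$-\deg E-2dr+r(1-g)\ge-\deg E-c_gr .$$

Let $\mathcal U$ be the span of the eigensections with eigenvalue at most $\lambda$. Consider the pairs $(u,w)\in\mathcal U\times\Gamma(E\otimes\mathcal T)$ that solve
$$\nabla^{1,0}w=-u\otimes\partial\phi .$$
They form a space of dimension at least $\dim\mathcal U-\deg E-c_gr$. For such a pair, put $\psi=u\otimes\phi+w$. Then $\nabla^{1,0}\psi=\nabla^{1,0}u\otimes\phi$. Since $\mathcal T\perp\phi$,
$$q(\psi)=q(u)-\int_M\langle Pw,w\rangle\le0 .$$

Suppose equality holds. Then $Hu=\lambda u$, and $w$ vanishes on the open set where $P>0$. The equation for $w$ shows that $u$ vanishes there too, so $u\equiv0$. Then $\nabla^{1,0}w=0$, and so $w\equiv0$. Thus $q(\psi)<0$ for every nonzero pair, which proves (2).

For (3), take $\lambda=\lambda_1$ when $\lambda_1>0$. When $\lambda_1=0$, the ground states are parallel and span a space of dimension at most $r$. ∎

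Exact degeneracies are usually produced by the transversality method of Colin de Verdière [CV]. In the last proof we use instead the concavity of the lowest eigenvalue in the potential, as in Lieb's density functional theory [Li].

*Proof of Theorem 1.3. Step 1: the limit problem.* Choose a smooth line subbundle $\mathcal L\subset M\times\mathbb C^2$ of degree $m+g$, with its induced connection. Its sections satisfy $|dv|^2=|\nabla^{\mathcal L}v|^2+\beta|v|^2$ for some smooth function $\beta$. Put $U=-\beta-B_{\mathcal L}$. By (4), the form
$$Q(v)=\int|dv|^2+U|v|^2$$
is nonnegative on sections of $\mathcal L$, and it vanishes exactly on the holomorphic ones.

By the Riemann–Roch theorem there are independent holomorphic sections $s_0,\dots,s_m$. Normalize them so that $\rho_*=\sum|s_j|^2$ has integral one. Then
$$\rho_*\text{ is not a sum of }m\text{ squared moduli of holomorphic sections.}\tag{14}$$
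Indeed, in a local holomorphic frame $\rho_*$ determines the kernel $\sum s_j(z)\overline{s_j(z')}$ by polarization, and this kernel has rank $m+1$.

Let $\mathcal Z$ be the real span of the functions $|s|^2$ with $s$ holomorphic. It is finite-dimensional. Let $\Pi$ be the $L^2$ projection onto it.

*Step 2: wells.* For small $h>0$, take a maximal $h$-separated set $\{x_i\}\subset M$. Let $D_i$ be the geodesic disc of radius $h^2$ about $x_i$, and let $P_i$ be the orthogonal projection onto $\mathcal L_{x_i}^\perp$. Choose real one-forms $a_i$ supported in $D_i$, with $da_i\not\equiv0$. Take them so small that the connections
$$\nabla^h=d-\sqrt{-1}\,\sum_ia_iP_i$$
tend to the trivial one in $C^\infty$ as $h\to0$.

The lowest Neumann eigenvalue $\nu_i$ of the magnetic Laplacian with potential $a_i$ on $D_i$ is positive. Choose a smooth function $\eta\ge1$ that equals $1$ outside $\bigcup2D_i$ and satisfies $\eta^2\ge h^{-4}/\nu_i$ on $D_i$. For $v\in H^1(M;\mathbb C^2)$, set
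$$Q_h(v)=\int\eta^2|\nabla^hv|^2+U|v|^2 .$$
These forms are uniformly bounded below and have two further properties.

(a) *If $\|v_h\|_2$ and $Q_h(v_h)$ are bounded, then a subsequence converges in $L^2$ to an $H^1$ section $v$ of $\mathcal L$, and $Q(v)\le\liminf Q_h(v_h)$ along it.*

The sequence is bounded in $H^1$, so we only need to check that $v$ takes values in $\mathcal L$. Let $G_i$ be the disc of radius $h$ about $x_i$. The Poincaré inequality gives
$$\int_{G_i}|P_iv_h|^2\le Ch^{-2}\int_{D_i}|P_iv_h|^2+Ch^2|\log h|\int_{G_i}|dv_h|^2 .$$
By the choice of $\eta$, $\sum_i\int_{D_i}|P_iv_h|^2\le Ch^4$. The discs $G_i$ cover $M$ with bounded overlap, and on $G_i$ the projection onto $\mathcal L^\perp$ is $P_i+O(h)$. Summing over $i$ proves (a).

(b) *For every smooth section $s$ of $\mathcal L$ there are $s^h\to s$ in $L^2$ with $Q_h(s^h)\to Q(s)$.*

Set $s^h=s(x_i)$ on $2D_i$, and interpolate back to $s$ in $3D_i$. Then $\nabla^hs^h=0$ wherever $\eta\ne1$. The gradients remain bounded, and the modified region has area $O(h^2)$.

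*Step 3: choice of the potential.* For $\zeta\in\mathcal Z$, let $e_h(\zeta)$ be the minimum of $Q_h(v)+\int\zeta|v|^2$ over $\|v\|_2=1$. This function is concave. Its superdifferential is the convex hull of the functions $\Pi|v|^2$, where $v$ ranges over the minimizers. Let $\zeta_h$ maximize
$$e_h(\zeta)-\int\zeta\rho_*-\tfrac12\|\zeta\|_2^2 .$$

Suppose that, along a sequence $h\to0$, the minimizers for $\zeta_h$ span a space of dimension at most $m$. Diagonalize the convex combination given by the optimality condition. This yields $v_1^h,\dots,v_m^h$ in that space such that $\rho_h=\sum|v_j^h|^2$ satisfies
$$\int\rho_h=1,\qquad\zeta_h=\Pi\rho_h-\rho_* .$$
In particular $\zeta_h$ is bounded. Testing with the sections $s_j^h$ from (b), we find
$$\sum_jQ_h(v_j^h)+\int\zeta_h\rho_h=e_h(\zeta_h)\le\int\zeta_h\rho_*+o(1).$$
That is, $\sum_jQ_h(v_j^h)+\|\zeta_h\|_2^2\le o(1)$. By (a), along a subsequence the $v_j^h$ converge to holomorphic sections $v_j$ of $\mathcal L$, and $\zeta_h\to0$. Since $\sum|v_j|^2\in\mathcal Z$, it follows that $\sum|v_j|^2=\rho_*$. This contradicts (14).

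For all small $h$, the minimizers therefore span a space of dimension greater than $m$. Finally, the substitution $u=\eta v$ gives
$$Q_h(v)+\int\big(\zeta_h-e_h(\zeta_h)\big)|v|^2=\int|\nabla^hu|^2+V|u|^2,\qquad V=\frac{\Delta\eta}\eta+\frac{U+\zeta_h-e_h(\zeta_h)}{\eta^2}.$$
The potential $V$ is smooth and scalar. The operator $(\nabla^h)^*\n abla^h+V$ is nonnegative, and its kernel has dimension greater than $m$. ∎
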